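\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A python's lunch without a bulge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In spacetimes satisfying the null energy condition, we consider the mountain pass problem for extremal surfaces of codimension two. The covariant python's lunch conjecture of Brown, Gharibyan, Penington and Susskind rests on the assertion that between two stable extremal surfaces (\emph{throats}) there is a third one (the \emph{bulge}), found by maximising the min-max width over all Cauchy slices. We show that this assertion is false in every spacetime dimension at least three: there are asymptotically anti-de Sitter wormholes in which the resulting maximinimax value is not the area of any extremal surface homologous to the throats. Moreover, in the relevant range of areas these wormholes contain exactly one such surface besides the throats. It is a bounce rather than a bulge, and it has Morse index at least two in every spacelike hypersurface containing it.
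\end{abstract}

\maketitle

\section{Introduction}

Min-max methods have been a principal source of minimal hypersurfaces since the work of Almgren and Pitts \cite{pitts}. In closed Riemannian manifolds of dimension three to seven, the width of a one-parameter family is the area, with multiplicities, of a minimal hypersurface of Morse index at most one \cite{marquesneves}. Mountain pass theorems, which produce a third minimal hypersurface from two strictly stable ones, were proved in \cite{delellisramic,montezuma}.

More recently, the same problem has arisen for spacelike surfaces of codimension two in a spacetime, whose critical areas compute entropies in holography \cite{hrt}. Here the area functional is unbounded in both directions, and Wall \cite{wall} proposed to find stable critical points by minimising area in each Cauchy slice and then maximising over slices. Brown, Gharibyan, Penington and Susskind \cite{bgps} extended this to a \emph{maximinimax} construction. They argued that between two stable extremal surfaces, called throats, the largest width of a Cauchy slice is attained by a third extremal surface, called the bulge. The region between the throats is a \emph{python's lunch}, and their conjecture expresses the complexity of decoding it through the area of the bulge. Since then, Engelhardt, Penington and Shahbazi-Moghaddam \cite{eps} have divided extremal surfaces into throats, bulges and \emph{bounces}, and have shown that a surface found by the maximinimax procedure is a bulge. Arora, Headrick, Lawrence, Sasieta and Wolfe \cite{ahlsw} studied the problem in a fixed slice, where a bulge has index one. Other directions include a formulation by timelike hypersurfaces \cite{ghh}, tensor network models \cite{twirled} and further examples \cite{jiangliu}. The existence of the covariant bulge has rested on the heuristic argument of \cite{bgps}; as far as we know, neither a proof nor a counterexample was available.

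In this paper, we show that the bulge need not exist. We work with the classical area, so the focusing hypothesis of \cite{bgps,eps} is the null energy condition. A \emph{surface} is closed, spacelike, of codimension two and homologous to a cross-section of the wormhole, and $|\gamma|$ denotes its area. The other terms are defined in Section~\ref{sec:prelim}. Our first result gives a lunch whose extremal surfaces can be listed.

\begin{theorem}\label{thm:three}
For every $n\geq1$ there is a smooth asymptotically anti-de Sitter spacetime $(M^{n+2},g)$ with two boundary components, satisfying the null energy condition, and containing extremal spheres $\gamma_-,\gamma_+,\gamma_0$ with $|\gamma_-|<|\gamma_+|<|\gamma_0|$, such that:
\begin{enumerate}[(i)]
\item $\gamma_-$ and $\gamma_+$ are spacelike separated, nondegenerate throats. The wedge between them is compact and contains $\gamma_0$, and the null energy condition is strict on it.
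\item $\gamma_-,\gamma_+,\gamma_0$ are the only extremal surfaces in $M$ of area at most $2|\gamma_0|$.
\end{enumerate}
\end{theorem}

The wormhole is short, so that surfaces of small area should be graphs governed by a semilinear system on $S^n$. In a Riemannian manifold this would follow from Allard's regularity theorem \cite{allard72}, but the monotonicity formula behind that theorem loses its sign when there is a timelike normal direction. We instead control the number of sheets by a weak type estimate, an idea taken from Allard's strong constancy lemma \cite{allard86}. No bound on curvature or slope is assumed.

Our second result is that the only candidate for a bulge is not one.

\begin{theorem}\label{thm:bounce}
In the spacetime of Theorem~\ref{thm:three}, $\gamma_0$ is a nondegenerate bounce. It has Morse index at least two in every smooth spacelike hypersurface containing it.
\end{theorem}

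It was observed in \cite[Section 3.1]{ahlsw} that a round cross-section stops being a bulge when its first spherical harmonics become unstable; in a fixed slice, asymmetric bulges then appear. We start at this threshold, make one harmonic slightly unstable, and couple it to time translation. The coupling is strong enough to remove the asymmetric bulges. It is too weak to stabilise the harmonic within any slice, because a displacement tangent to a slice cannot move in time along the equator, where it does not move in space. The same mechanism gives our final result.

\begin{theorem}\label{thm:width}
In the spacetime of Theorem~\ref{thm:three}, the maximinimax value $W$ between $\gamma_-$ and $\gamma_+$ satisfies $|\gamma_+|<W<|\gamma_0|$. In particular, $W$ is not the area of any extremal surface.
\end{theorem}

We make no claim about extremal surfaces of area greater than $2|\gamma_0|$, which is more than twice the width of every slice. We impose no matter model beyond the null energy condition. The spacetime is a time strip containing the whole wedge, and the conclusions about the wedge persist in any extension.

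\section{Preliminaries}\label{sec:prelim}

\subsection{Throats, bulges and bounces}

Our spacetimes have the form
\[
M=(-t_1,t_1)\times(-L,L)\times S^n,\qquad g=F^{-2}g_0,\qquad g_0=-dt^2+dx^2+h,
\]
where $h$ is the unit round metric and $F>0$. We write $\pi(t,x,y)=y$. We call $g$ \emph{asymptotically anti-de Sitter} if $F$ extends smoothly to $x=\pm L$ and vanishes there, with $g_0(dF,dF)$ equal to a positive constant. The \emph{null energy condition} is $\Ric(\ell,\ell)\geq0$ for all null vectors $\ell$.

A \emph{surface} is a spacelike immersion of a closed oriented $n$-manifold $\gamma$, not necessarily connected, on which $\pi$ has degree one. It is \emph{extremal} if its mean curvature vector vanishes, and then \emph{nondegenerate} if the second variation of area has no kernel among normal fields. A \emph{slice} is a smooth spacelike hypersurface. The following is the classical case of \cite[Section 2.2]{eps}.

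\begin{definition}
An extremal surface $\gamma$ is a \emph{throat} if it minimises area in its homology class within some slice containing it in its interior. It is a \emph{bounce} if, for every slice $\Sigma\supset\gamma$, there are continuous families of slices $\Sigma_s$ and of surfaces $\gamma_s\subset\Sigma_s$, equal to $\Sigma$ and $\gamma$ at $s=0$, such that $\gamma_s$ is stationary in $\Sigma_s$ and $|\gamma_s|>|\gamma|$ for $s\neq0$. It is a \emph{bulge} if it is neither a throat nor a bounce.
\end{definition}

\subsection{The maximinimax value}

Our throats will be the spheres $\{t=0,\ x=\pm x_0\}$. The \emph{wedge} between them is the domain of dependence $\{|x|+|t|\leq x_0\}$. Its Cauchy slices are the spacelike graphs $t=\tau(x,y)$ over $[-x_0,x_0]\times S^n$ with $\tau(\pm x_0,\cdot)=0$.

A \emph{sweepout} is an $L^1$-continuous family of sets of finite perimeter $\Omega_s\subset[-x_0,x_0]\times S^n$, $0\leq s\leq1$, running from the empty set to the whole. Its leaves $S_s$ are the reduced boundaries of $\Omega_s\cup\{x\leq-x_0\}$, lifted to the slice.

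\begin{definition}
The \emph{width} of a Cauchy slice of the wedge is $\inf\sup_s|S_s|$, where the infimum is over sweepouts. The \emph{maximinimax value} $W$ is the supremum of the widths of all such slices.
\end{definition}

In \cite{bgps} only sweepouts by level sets are used. Our upper bound for $W$ is obtained from smooth foliations and our lower bound holds for all sweepouts, so this distinction does not matter.

\subsection{Variation formulae}

For a null vector $\ell$, the conformal change formula reads
\begin{equation}\label{eq:ricci}
\Ric_g(\ell,\ell)=\Ric_{g_0}(\ell,\ell)+nF^{-1}\nabla_{g_0}^2F(\ell,\ell).
\end{equation}
Put $\rho=F^{-n}$. On a surface $\gamma$, let $\mu$ and $\nabla$ be the measure and gradient induced by $g_0$, so that $|\gamma|=\int\rho\,d\mu$. Let $J$ be the Jacobian of $\pi|_\gamma$, and put
\[
A=d\pi\circ d\pi^*,\qquad e=|\nabla x|^2+|\nabla t|^2 .
\]
If $\gamma$ is extremal then $\int(\rho\dv_\gamma\xi+\xi\rho)\,d\mu=0$ for every vector field $\xi$. Taking $\xi=f\partial_x$, $f\partial_t$ and $fY$, where $f$ is a function on $M$ and $Y$ is a vector field on $S^n$, we obtain
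\begin{gather}
\int\rho\,\nabla f\cdot\nabla x\,d\mu=-\int f\rho_x\,d\mu,\qquad
\int\rho\,\nabla f\cdot\nabla t\,d\mu=\int f\rho_t\,d\mu,\label{eq:vertical}\\
\int\Big(\rho\,g_0(\nabla f,Y)+f\rho\tr(A\circ\nabla^hY)+f\,Y\rho\Big)d\mu=0.\label{eq:horizontal}
\end{gather}

\begin{lemma}\label{lem:projection}
On any surface, $|A-\Id|\leq e$ in operator norm, $|J-1|\leq e$, and every product of $n-1$ singular values of $d\pi$ is at most $1+\sqrt e$.
\end{lemma}

\begin{proof}
$A$ has the same eigenvalues as $d\pi^*d\pi=\Id-\nabla x\otimes\nabla x+\nabla t\otimes\nabla t$. These are nonnegative and lie in $[1-e,1+e]$. At most one is greater than $1$ and at most one is less than $1$. All three claims follow.
\end{proof}

An achronal Lipschitz graph $x=x(y)$, $t=t(y)$ over $S^n$ has area
\begin{equation}\label{eq:graph}
\int_{S^n}\rho\sqrt{(1+|\nabla x|^2)(1-|\nabla t|^2)+(\nabla x\cdot\nabla t)^2}\leq\int_{S^n}\rho\Big(1+\tfrac12|\nabla x|^2-\tfrac12|\nabla t|^2\Big),
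\end{equation}
where the gradients are now those of $h$. The inequality follows from Cauchy--Schwarz and $\sqrt s\leq(1+s)/2$, and the two sides agree up to fourth order in the gradients.

\subsection{Spherical harmonics}

We write $\fint$ for the average over $S^n$, and $\|f\|^2=\fint f^2$. The first two positive eigenvalues of $-\Delta$ are $n$ and $2n+2$. The functions $\varphi_j=\sqrt{n+1}\,y_j$, $1\leq j\leq n+1$, are an orthonormal basis of the first eigenspace. Put
\[
\varphi=\varphi_1,\qquad q=\varphi^2-1,\qquad\kappa=\fint\varphi^4=\frac{3(n+1)}{n+3}.
\]
Then $\fint q=\fint q\varphi=0$, and the matrix $\fint q\varphi_i\varphi_j$ is diagonal, with entries
\begin{equation}\label{eq:q}
\fint q\varphi^2=q_1:=\frac{2n}{n+3},\qquad\fint q\varphi_j^2=-q_2:=-\frac2{n+3}\quad(j\geq2).
\end{equation}

\section{Construction of the spacetime}\label{sec:construction}

There are two small parameters. We first choose $\beta>0$ depending on $n$, and put
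\[
\delta=\beta^{3/2},\qquad\text{so that}\qquad\beta^2\ll\delta\ll\beta .
\]
We then choose $\e>0$ depending on $n$ and $\beta$. Every statement below is made for sufficiently small values chosen in this order. Constants $C$ depend only on $n$, except in Section~\ref{sec:uniqueness}, where they may also depend on $\beta$.

\subsection{The potential}

We use $Z=(X,T)$ as coordinates on $\R^2$, and $D$ for derivatives in $Z$. Let $\chi$ be a smooth cutoff function equal to $1$ for $|Z|\leq\frac18$ and to $0$ for $|Z|\geq\frac14$. Define
\begin{align*}
a_0(X,T)&=-\tfrac n2X^2+\tfrac14X^4-2X^2T^2-6T^4,\\
b(y,X,T)&=\chi(X,T)\Big(\beta\varphi XT-\tfrac\delta2(qX^2+T^2)\Big)+\beta\chi(X-\sqrt n,T).
\end{align*}
The last term serves only to give the throats different areas. We use $a_0+b$ on the box
\[
\mathcal B=\{|X|\leq5\sqrt n,\ |T|\leq2\sqrt n\},
\]
and make it linear for large $|X|$. Let $\mathfrak m(s,s')=\frac12(s+s'-\varrho(s-s'))$, where $\varrho$ is smooth and convex with $\varrho(s)=|s|$ for $|s|\geq1$. This regularised minimum is concave, and its two partial derivatives are nonnegative with sum $1$. With $C_0=1+\max_{\mathcal B}a_0$, define
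\[
a=\mathfrak m\big(a_0,|X|+C_0\big)+b\qquad\text{for }|T|\leq2\sqrt n.
\]
Then $a$ is smooth, $a=a_0+b$ on $\mathcal B$, and $a=|X|+C_0$ for large $|X|$. At each of the points
\[
Z_-=(-\sqrt n,0),\qquad Z_+=(\sqrt n,0),\qquad Z_0=(0,0)
\]
we have $Da=0$ for all $y$, and $a$ takes the respective values $-n^2/4$, $-n^2/4+\beta$ and $0$.

\begin{lemma}\label{lem:potential}
For $v=(p,1)$ with $|p|\leq1$ we have $D^2a(v,v)\leq0$ everywhere, and $D^2a(v,v)\leq-\delta/2$ on $\mathcal B$. Moreover, $Xa_X>0$ for $|X|\geq5\sqrt n$.
\end{lemma}

\begin{proof}
We compute
\begin{align*}
-D^2a_0(v,v)&=p^2(n-3X^2+4T^2)+16pXT+4X^2+72T^2\\
&\geq np^2+X^2-16|XT|+72T^2\geq np^2+\tfrac1{10}|Z|^2 .
\end{align*}
For $|Z|\leq\frac18$ this gives
\[
-D^2a(v,v)\geq np^2+\delta qp^2-2\beta\varphi p+\delta\geq\delta-C\beta^2\geq\delta/2 .
\]
On the rest of $\mathcal B$ it gives $-D^2a(v,v)\geq\frac1{640}-C\beta$. Outside $\mathcal B$ we have $b=0$, and the claim follows because $\mathfrak m$ is concave and nondecreasing in each variable. Finally, $X\partial_Xa_0=X^2(X^2-n-4T^2)>0$ for $|X|\geq5\sqrt n$.
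\end{proof}

\subsection{The metric}

Put $t_1=2\sqrt n\,\e$, $L=n/\e-C_0\e$, $x_0=\sqrt n\,\e$, and
\[
F(t,x,y)=1-\frac{\e^2}n\,a\Big(y,\frac x\e,\frac t\e\Big).
\]
Then $F>0$ for $|x|<L$, and $F=\frac\e n(L-|x|)$ near $x=\pm L$. Thus $g=F^{-2}g_0$ is asymptotically anti-de Sitter. We write $z=(x,t)=\e Z$, and let $\gamma_\pm,\gamma_0$ be the spheres $\{z=\e Z_\pm\}$, $\{z=0\}$.

\begin{proposition}\label{prop:spacetime}
$(M,g)$ satisfies the null energy condition, strictly where $Z\in\mathcal B$. The spheres $\gamma_\pm,\gamma_0$ are extremal, $|\gamma_-|<|\gamma_+|<|\gamma_0|=|S^n|$, and $\gamma_\pm$ are nondegenerate throats.
\end{proposition}

\begin{proof}
Write a null vector as $\ell=\partial_t+p\partial_x+w$ with $|w|_h^2=1-p^2$. By \eqref{eq:ricci},
\[
\Ric_g(\ell,\ell)=(n-1)|w|^2+F^{-1}\big(-D^2a(v,v)+O(\e)\big),\qquad v=(p,1).
\]
The error term contains derivatives of $a$ in $y$, so it vanishes outside $\mathcal B$. The first claim now follows from Lemma~\ref{lem:potential}.

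The three spheres are totally geodesic for $g_0$ and $d\rho=0$ along them, so they are extremal. Their areas are ordered as the values of $a$. Near $\gamma_\pm$ the function $\rho$ is independent of $y$, and its restriction to $\{t=0\}$ has a strict local minimum at $x=\pm x_0$. Since $\pi$ does not increase $g_0$-area in this slice, $\gamma_\pm$ are throats. By \eqref{eq:graph}, the second variation in the direction $X\partial_x+T\partial_t$ is
\[
\int_{S^n}F^{-n}\big(|\nabla X|^2-|\nabla T|^2\big)+F^{-n-1}\big(2nX^2-4nT^2\big),
\]
which is positive definite in $X$ and negative definite in $T$, with no mixed term.
\end{proof}

\section{Second variation}

By \eqref{eq:graph}, the second variation of area at $\gamma_0$ in the direction $X\partial_x+T\partial_t$ is $|S^n|\,\Q(X,T)$, where
\begin{equation}\label{eq:Q}
\Q(X,T)=\fint\Big(|\nabla X|^2-nX^2-|\nabla T|^2+2\beta\varphi XT-\delta(qX^2+T^2)\Big).
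\end{equation}
This form is independent of $\e$. We consider it on $\mathcal H=H^1(S^n;\R^2)$, and use the same letter for its polarisation.

\begin{proposition}\label{prop:bounce}
$\gamma_0$ is a nondegenerate bounce, and has Morse index at least two in every slice containing it.
\end{proposition}

We first find a negative and a positive subspace for $\Q$. The negative one is described by a weight concentrated near the equator. Let $\psi=\beta+(1-\beta)\psi_0$, where $\psi_0\geq0$ is a smooth function of $\varphi$, supported in $\{|\varphi|\leq\beta\}$, with $\fint\psi_0=1$. Then
\begin{equation}\label{eq:psi}
\psi>0,\qquad\fint\psi=1,\qquad\fint\psi|\varphi|\leq2\beta,\qquad\Big|\fint\psi T-\fint T\Big|\leq C\|\nabla T\| .
\end{equation}
The last estimate is obtained by averaging the trace and Poincar\'e inequalities over the level sets $\{\varphi=s\}$, $|s|\leq\beta$. In particular its constant is independent of $\beta$.

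\begin{lemma}\label{lem:negative}
Suppose $X=m+c\varphi$ with $m,c\in\R$, and $T\in H^1(S^n)$ satisfies
\begin{equation}\label{eq:constraint}
c\fint\psi T\leq|c|\big(|m|+2\beta|c|\big).
\end{equation}
Then
\[
\Q(X,T)+\tfrac12\|\nabla T\|^2\leq-\tfrac9{10}nm^2-\tfrac12q_1\delta c^2-\delta\|T\|^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:q}, the left side equals
\[
-nm^2-q_1\delta c^2-\delta\|T\|^2-\tfrac12\|\nabla T\|^2+2\beta\fint\varphi XT .
\]
Since $\fint\varphi X=c$, the Poincar\'e inequality and \eqref{eq:psi} give
\[
\fint\varphi XT\leq c\fint\psi T+C(|m|+|c|)\|\nabla T\| .
\]
Hence, by \eqref{eq:constraint} and Young's inequality,
\[
2\beta\fint\varphi XT\leq\tfrac n{20}m^2+\tfrac12\|\nabla T\|^2+C\beta^2(m^2+c^2).
\]
The result follows because $\beta^2\ll\delta$.
\end{proof}

\begin{lemma}\label{lem:positive}
$\Q$ is positive definite on
\[
\mathcal P=\Big\{(X,T)\in\mathcal H:\fint X=0,\ T\equiv\fint\varphi X\Big\}.
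\]
\end{lemma}

\begin{proof}
Write $X=c\varphi+X'+X''$, where $X'$ is a combination of $\varphi_2,\dots,\varphi_{n+1}$, and $X''$ is orthogonal to the harmonics of degree at most one. Then $T\equiv c$, and by \eqref{eq:q},
\[
\Q(X,T)\geq(n+2)\|X''\|^2+2\beta c^2+q_2\delta\|X'\|^2-C\delta\big(c^2+\|X''\|^2+\|X'\|\|X''\|\big).
\]
This is positive unless $X=0$, because $\delta\ll\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounce}]
Let $\Sigma$ be a slice containing $\gamma_0$. The normal bundle of $\gamma_0$ in $\Sigma$ is spanned by $\partial_x+\theta\partial_t$ for some smooth function $\theta$ with $|\theta|<1$. Define
\[
\Lambda(X,T)=\fint\psi(T-\theta X),\qquad
\mathcal N=\{(m+c\varphi,T)\in\mathcal H:\Lambda(m+c\varphi,T)=0\}.
\]
On $\mathcal N$ we have $|\fint\psi T|\leq\fint\psi|X|\leq|m|+2\beta|c|$. Thus $\Q$ is negative definite on $\mathcal N$ by Lemma~\ref{lem:negative}.

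\medskip
\noindent\textbf{Step 1}: The index is at least two.

Since $\gamma_0$ is extremal in $M$, its second variation within $\Sigma$ is the restriction of $|S^n|\Q$ to the pairs $(f,\theta f)$. Those with $f=m+c\varphi$ form a two-dimensional subspace of $\mathcal N$.

\medskip
\noindent\textbf{Step 2}: $\Q$ is nondegenerate.

We claim that $\mathcal H=\mathcal N\oplus\mathcal P$. The intersection is zero by the signs of $\Q$. The space $\mathcal N$ has codimension one in $\{(m+c\varphi,T)\}$, where it is complemented by $(\varphi,1)\in\mathcal P$. The latter space is in turn complemented by the pairs $(X,0)$ with $X\perp1,\varphi$, which lie in $\mathcal P$. This proves the claim.

Suppose $V=N+P\neq0$ is $\Q$-orthogonal to $\mathcal N$. Then $\Q(N,P)=-\Q(N)$, so
\begin{equation}\label{eq:orthogonal}
\Q(V)=\Q(P)-\Q(N)>0 .
\end{equation}
In particular, $\Q$ has no kernel.

\medskip
\noindent\textbf{Step 3}: $\gamma_0$ is a bounce.

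The operator associated with $\Q$ is elliptic and self-adjoint, so it is invertible by Step 2. Hence there is a smooth $V=(V_1,V_2)\neq0$ with $\Q(V,\cdot)=\Lambda$, and $\Q(V)>0$ by \eqref{eq:orthogonal}. The graphs $\gamma_s=\{z=sV(y)\}$ therefore satisfy $|\gamma_s|>|\gamma_0|$ for small $s\neq0$.

The mean curvature vector of $\gamma_s$ is $sK_s$, where $K_s$ is smooth in $s$. The equation $\Q(V,\cdot)=\Lambda$ says that $g(K_0,\cdot)=-\psi(dt-\theta\,dx)$. As $\psi>0$, the field $K_0$ is a nowhere vanishing timelike normal of $\Sigma$ along $\gamma_0$.

Write $\Sigma$ near $\gamma_0$ as $t=\tau(x,y)$, and add to $\tau$ a cutoff in $x$ times
\[
\alpha_s(y)+\alpha'_s(y)\big(x-sV_1(y)\big).
\]
The requirements that the new graph $\Sigma_s$ contain $\gamma_s$ and be orthogonal to $K_s$ along it determine $\alpha_s$ and $\alpha_s'$. These are smooth in $s$ and vanish at $s=0$. So $\Sigma_s$ is a smooth family of slices with $\Sigma_0=\Sigma$. Since the mean curvature vector of $\gamma_s$ is normal to $\Sigma_s$, the surface $\gamma_s$ is stationary in $\Sigma_s$.
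\end{proof}

\section{The limiting system}

By \eqref{eq:graph}, the area of a graph $z=\e Z(y)$ is formally
\[
|S^n|+\e^2\int_{S^n}\Big(\tfrac12|\nabla X|^2-\tfrac12|\nabla T|^2+a\Big)+O(\e^4).
\]
The Euler--Lagrange system of this integral is
\begin{equation}\label{eq:system}
\Delta X=a_X(y,X,T),\qquad\Delta T=-a_T(y,X,T).
\end{equation}

\begin{proposition}\label{prop:system}
The only solutions $Z:S^n\to\mathcal B$ of \eqref{eq:system} are the constants $Z_-,Z_+,Z_0$. At each of them the linearised system has only the zero solution.
\end{proposition}

\begin{proof}
The linearisation at $Z_\pm$ is $\Delta X=2nX$, $\Delta T=4nT$, and at $Z_0$ it is the operator associated with $\Q$. This gives the second claim. We prove the first in two steps.

\medskip
\noindent\textbf{Step 1}: Reduction to small solutions.

For $\beta=0$ the second equation is $\Delta T=4X^2T+24T^3$. Multiplying by $T$ and integrating gives $T=0$. The first equation is then $\Delta X=-nX+X^3$. With $\bar X=\fint X$, it implies
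\[
\fint\big(|\nabla X|^2-n(X-\bar X)^2\big)+\fint(X^3-\bar X^3)(X-\bar X)=0 .
\]
Both terms are nonnegative, so $X$ is constant, and equals $0$ or $\pm\sqrt n$.

By elliptic estimates and compactness, as $\beta\to0$ every solution with values in $\mathcal B$ is therefore uniformly close to one of $Z_-,Z_+,Z_0$. Near $Z_\pm$ the system does not depend on $\beta$ and has invertible linearisation, so $Z_\pm$ is the only solution there. It remains to consider solutions for which $r=\sup|Z|$ is as small as we like.

\medskip
\noindent\textbf{Step 2}: Small solutions vanish.

Suppose $r>0$. Since $\chi=1$ on the range of $Z$, the system is
\begin{align*}
-\Delta X-nX+X^3-4XT^2+\beta\varphi T-\delta qX&=0,\\
\Delta T-4X^2T-24T^3+\beta\varphi X-\delta T&=0 .
\end{align*}
Let $\big(\sum c_j\varphi_j,\ \bar T\big)$ be the projection of $Z$ to the kernel of $(-\Delta-n)\oplus\Delta$, and write $c=(c_1,c')$. Elliptic estimates show that $Z$ differs from this projection by at most $C(\beta+r^2)r$ in the supremum norm. In particular, $r$ is comparable to $|c|+|\bar T|$. Projecting the equations and using \eqref{eq:q}, we obtain
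\begin{align}
\beta\bar T+\big(-q_1\delta+\kappa|c|^2-4\bar T^2\big)c_1&=O\big((\beta^2+r^4)r\big),\label{eq:red1}\\
\big(q_2\delta+\kappa|c|^2-4\bar T^2\big)c'&=O\big((\beta^2+r^4)r\big),\label{eq:red2}\\
\beta c_1-\big(\delta+4|c|^2+24\bar T^2\big)\bar T&=O\big((\beta^2+r^4)r\big).\label{eq:red3}
\end{align}
Multiply these by $c_1$, $c'$ and $-\bar T$ respectively and add. The mixed terms cancel, leaving
\begin{equation}\label{eq:sum}
\kappa|c|^4+24\bar T^4+q_2\delta|c'|^2+\delta\bar T^2\leq q_1\delta c_1^2+C(\beta^2+r^4)r^2 .
\end{equation}
Hence $r^4\leq C(\delta r^2+r^6)$, so that $r^2\leq C\delta$. Now \eqref{eq:red1} and \eqref{eq:red3} give
\[
|c_1|+|\bar T|\leq C\frac\delta\beta\,r=C\beta^{1/2}r .
\]
Returning to \eqref{eq:sum}, we find $|c'|^2\leq C(\beta+\beta^2/\delta)r^2\leq C\beta^{1/2}r^2$. Thus $r\leq C\beta^{1/4}r$, a contradiction.
\end{proof}

\section{Uniqueness of extremal surfaces}\label{sec:uniqueness}

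We now fix $\beta$ and pass from the limiting system to the spacetime.

\begin{proposition}\label{prop:uniqueness}
For small $\e$, every extremal surface $\gamma\subset M$ with $|\gamma|\leq2|S^n|$ is one of $\gamma_-,\gamma_+,\gamma_0$.
\end{proposition}

We will use the Calder\'on--Zygmund estimate in the following form.

\begin{lemma}\label{lem:weak}
Suppose $k\in L^1(S^n)$ satisfies
\[
\int_{S^n}k\dv Y=\int\langle\nabla^hY,d\nu_1\rangle+\int\langle Y,d\nu_2\rangle
\]
for all smooth vector fields $Y$, where $\nu_1,\nu_2$ are tensor-valued measures of total mass $\mathsf m$. Then $|\{|k-\fint k|>s\}|\leq C\mathsf m/s$ for all $s>0$.
\end{lemma}

\begin{proof}
Take $Y=\nabla\Delta^{-1}(f-\fint f)$ for smooth $f$. This shows that $k-\fint k$ is the image of $(\nu_1,\nu_2)$ under a classical pseudodifferential operator of order zero. Such operators are of weak type $(1,1)$ \cite[Chapters I and VI]{stein}, which gives the result when the measures have smooth densities. In general we mollify by averaging over rotations. This preserves the hypothesis, does not increase $\mathsf m$, and approximates $k$ in $L^1$.
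\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniqueness}]
We divide the proof into four steps.

\medskip
\noindent\textbf{Step 1}: Height and tilt estimates.

We have
\[
D_z\rho=\e F^{-n-1}Da,\qquad\nabla^h\rho=\e^2F^{-n-1}\nabla^ha .
\]
In the first identity of \eqref{eq:vertical}, take a nondecreasing function $f(x)$ which vanishes exactly for $x\leq5\sqrt n\,\e$. The left side is nonnegative, and $\rho_x>0$ where $f>0$ by Lemma~\ref{lem:potential}. So $f=0$ on $\gamma$. Arguing in the same way for negative $x$, we see that $Z\in\mathcal B$ on $\gamma$. In particular $F=1+O(\e^2)$ there, and $\mu(\gamma)\leq(2+C\e^2)|S^n|$.

Choose $Z_*\in\{Z_-,Z_+,Z_0\}$ to minimise
\[
\sigma^2=\int_\gamma|z-z_*|^2\,d\mu,\qquad z_*=(x_*,0)=\e Z_* .
\]
Then $\sigma\leq C\e$. Let $\rho_*$ be the constant value of $\rho$ on $\{z=z_*\}$. Since $Da(\cdot,Z_*)=0$ and $a(\cdot,Z_*)$ is constant,
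\begin{equation}\label{eq:rho}
|D_z\rho|\leq C|z-z_*|,\qquad|\rho-\rho_*|+|\nabla^h\rho|\leq C|z-z_*|^2 .
\end{equation}
Taking $f=x-x_*$ and $f=t$ in \eqref{eq:vertical} gives
\begin{equation}\label{eq:tilt}
\int_\gamma e\,d\mu\leq C\sigma^2 .
\end{equation}

\medskip
\noindent\textbf{Step 2}: There is one sheet outside a set of measure $C\sigma^2$.

Let $k(y)$ be the number of points of $\gamma$ over $y$. It is odd almost everywhere, as $\pi$ has degree one. By the area formula and \eqref{eq:horizontal} with $f=1$,
\[
\rho_*\int_{S^n}k\dv Y=\int_\gamma\Big(\tr\big((\rho_*J\Id-\rho A)\circ\nabla^hY\big)-Y\rho\Big)d\mu .
\]
By Lemma~\ref{lem:projection}, \eqref{eq:rho} and \eqref{eq:tilt}, Lemma~\ref{lem:weak} applies with $\mathsf m\leq C\sigma^2$.

Put $\bar k=\fint k$. Since $J\leq1+e$, we have $1\leq\bar k\leq2+C\e^2\leq\frac52$. As $k$ is odd, $k=1$ on at least a quarter of the sphere, and on that set $|k-\bar k|=\bar k-1$. If $\bar k>1$, Lemma~\ref{lem:weak} with $s=(\bar k-1)/2$ therefore gives
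\[
\bar k-1\leq C\sigma^2 .
\]
Let $B$ be the union of $\{k\neq1\}$ and the null set of critical values of $\pi|_\gamma$. Using $k\leq\frac32(k-1)$ almost everywhere on $B$, and $1\leq J+e$, we conclude that
\begin{equation}\label{eq:bad}
\int_Bk+\mu(\gamma\cap\pi^{-1}B)\leq C\sigma^2 .
\end{equation}

If $\sigma=0$, then $\gamma$ lies in the sphere $\{z=z_*\}$ and covers it once, as required. So suppose that there is a sequence $\e\to0$ of surfaces with $\sigma>0$. We omit the index of the sequence and pass to subsequences freely.

\medskip
\noindent\textbf{Step 3}: The normalised height converges strongly.

Put $u=(z-z_*)/\sigma$. Then
\begin{equation}\label{eq:u}
\int_\gamma|u|^2\,d\mu=1,\qquad\int_\gamma|\nabla u|^2\,d\mu\leq C,\qquad1+|u|\leq C\e/\sigma .
\end{equation}
For a function $f$ on $\gamma$ we define two functions on $S^n$. Let $\tilde f=f\circ\pi^{-1}$ off $B$, with $\tilde f=0$ on $B$. Let $\mathsf Sf$ be the sum of the values of $f$ over each fibre, with signs given by the orientation. Off $B$ the only sign is positive. Thus Lemma~\ref{lem:projection}, \eqref{eq:tilt} and \eqref{eq:bad} give
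\begin{equation}\label{eq:transfer}
\|\mathsf Sf-\tilde f\|_{L^1}+\Big|\int_\gamma f\,d\mu-\int_{S^n}\tilde f\Big|\leq C\sigma^2\sup|f| .
\end{equation}
The right side is at most $C\e^2$ whenever $|f|\leq C(1+|u|^2)$.

Let $\omega$ be the volume form of $S^n$. By Stokes' theorem and Lemma~\ref{lem:projection},
\[
\int_{S^n}\mathsf Sf\,\dv Y=-\int_\gamma df\wedge\pi^*(\iota_Y\omega)\leq C\sup|Y|\int_\gamma|\nabla f|(1+\sqrt e)\,d\mu .
\]
The last integral is bounded when $f$ is a component of $u$, by \eqref{eq:tilt} and \eqref{eq:u}. It is also bounded when $f=|u|^2$, since
\[
\int_\gamma|u||\nabla u|(1+\sqrt e)\,d\mu\leq C+C\frac\e\sigma\Big(\int_\gamma e\,d\mu\Big)^{1/2}\leq C .
\]
Hence $\mathsf Su$ and $\mathsf S|u|^2$ are bounded in $BV(S^n)$. By \eqref{eq:transfer}, both $\tilde u$ and $|\tilde u|^2$ converge in $L^1$ along a subsequence. It follows that
\[
\tilde u\to w\quad\text{in }L^2\text{ and almost everywhere},\qquad\int_{S^n}|w|^2=1 .
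\]

\medskip
\noindent\textbf{Step 4}: The equation for the limit.

Let $\zeta\in C^\infty(S^n)$. Combining \eqref{eq:horizontal}, for $f=x-x_*$ and $Y=\nabla^h\zeta$, with \eqref{eq:vertical}, for $f=\zeta$, gives
\[
\int_\gamma(x-x_*)\Big(\rho\tr\big(A\circ(\nabla^h)^2\zeta\big)+h(\nabla^h\zeta,\nabla^h\rho)\Big)d\mu=\int_\gamma\zeta\rho_x\,d\mu .
\]
The bracket equals $\Delta\zeta+O(e+\e^2)$, and $\int|u|(e+\e^2)\,d\mu\leq C\e^2$. Divide by $\sigma$, put $\lambda=\sigma/\e$, and use \eqref{eq:transfer}. Treating $t$ in the same way, we obtain
\begin{align*}
\int_{S^n}\tilde u_1\Delta\zeta&=\int_{S^n}\zeta\,\lambda^{-1}a_X(y,Z_*+\lambda\tilde u)+o(1),\\
\int_{S^n}\tilde u_2\Delta\zeta&=-\int_{S^n}\zeta\,\lambda^{-1}a_T(y,Z_*+\lambda\tilde u)+o(1).
\end{align*}
The integrands on the right are bounded by $C|\zeta||\tilde u|$, so we may pass to the limit. We may assume $\lambda\to\lambda_\infty\in[0,\infty)$.

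\smallskip
\textbf{Case 1}: $\lambda_\infty=0$. Then $w\neq0$ is a distributional, hence smooth, solution of the linearisation of \eqref{eq:system} at $Z_*$. This contradicts Proposition~\ref{prop:system}.

\smallskip
\textbf{Case 2}: $\lambda_\infty>0$. Then $Z_*+\lambda_\infty w$ is a distributional, hence smooth, solution of \eqref{eq:system} with values in $\mathcal B$. By Proposition~\ref{prop:system} it is a constant $Z'\in\{Z_-,Z_+,Z_0\}$. The choice of $Z_*$ and \eqref{eq:transfer} now give
\[
1\leq\sigma^{-2}\int_\gamma|z-\e Z'|^2\,d\mu=\int_\gamma\Big|u-\frac{Z'-Z_*}\lambda\Big|^2d\mu\longrightarrow0,
\]
again a contradiction.
\end{proof}

\begin{remark}
Min-max surfaces can be singular, as happens for geodesics in three-dimensional anti-de Sitter space \cite{bgps,ahlsw}. The proof above uses $\gamma$ only through \eqref{eq:vertical}, \eqref{eq:horizontal}, the area formula and Stokes' theorem. It therefore applies also to cycles made of finitely many compact smooth spacelike pieces whose total area is stationary under ambient deformations.
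\end{remark}

\section{Width}

\subsection{Upper bound}

We sweep out each slice by tilted spheres, choosing the direction of tilt according to the time at which the slice passes the equator of $\gamma_0$.

\begin{proposition}\label{prop:upper}
There is $\eta=\eta(n,\beta)>0$ such that every Cauchy slice of the wedge has a foliation from $\gamma_-$ to $\gamma_+$ by graphs over $S^n$ of area at most $(1-\eta\e^2)|S^n|$.
\end{proposition}

\begin{proof}
Write the slice as $t=\tau(x,y)$, and put $\tau_0=\e^{-1}\fint\psi\,\tau(0,\cdot)$. Let $c=\pm\alpha\sqrt\delta$, with $\alpha=\alpha(n)>0$ to be chosen, and with the sign such that $c\tau_0\leq0$. For $|m|\leq\sqrt n$ define
\[
c_m=c\Big(1-\frac{m^2}n\Big),\qquad X_m=m+c_m\varphi,\qquad T_m(y)=\e^{-1}\tau(\e X_m(y),y).
\]
Since $\partial_mX_m>0$, the graphs $S_m=\{z=\e(X_m,T_m)\}$ foliate the slice, starting at $\gamma_-$ and ending at $\gamma_+$. As $\tau$ is $1$-Lipschitz in $x$, \eqref{eq:psi} gives
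\[
\Big|\fint\psi T_m-\tau_0\Big|\leq\fint\psi|X_m|\leq|m|+2\beta|c_m| .
\]
Together with $c_m\tau_0\leq0$, this shows that $(X_m,T_m)$ satisfies \eqref{eq:constraint}.

On $\mathcal B$, the function $b$ differs from $\beta\varphi XT-\frac\delta2(qX^2+T^2)$ by at most $C\beta(X^4+T^4)$, because the difference is $O(\beta)$ and vanishes for $|Z|\leq\frac18$. Hence
\[
2a\leq-nX^2+2\beta\varphi XT-\delta(qX^2+T^2)+\tfrac23X^4 .
\]
We insert this in \eqref{eq:graph}, using $\rho=1+\e^2a+O(\e^4)$, and using only $\rho\geq\frac12$ on the term $|\nabla T_m|^2$. This yields
\[
\frac{|S_m|}{|S^n|}\leq1+\frac{\e^2}2\Big(\Q(X_m,T_m)+\tfrac12\|\nabla T_m\|^2+\tfrac23\fint X_m^4\Big)+C\e^4 .
\]
Now $\frac23\fint X_m^4\leq\frac34m^4+Cc_m^4\leq\frac34nm^2+C\alpha^2\delta c_m^2$. For small $\alpha$, Lemma~\ref{lem:negative} therefore bounds the bracket by
\[
-\tfrac n{10}m^2-\tfrac14q_1\delta c_m^2 .
\]
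This is negative on the whole interval $|m|\leq\sqrt n$, and it does not depend on $\e$ or on the slice. The result follows.
\end{proof}

The proof uses only that $\tau$ is $1$-Lipschitz, so the bound also holds for achronal slices which are not smooth or not spacelike.

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
The width of the slice $\{t=0\}$ is greater than $|\gamma_+|$.
\end{proposition}

\begin{proof}
Every sweepout contains a set $\Omega$ with half of the $g_0$-volume. Let $S$ be its leaf and $P$ the $g_0$-area of $S$. Let $x_0+\e U(y)$ be the length of the fibre of $\Omega$ over $y$. Then $|U|\leq\sqrt n$ and $\fint U=0$.

Apply the divergence theorem to combinations of $\partial_x$ and vector fields on $S^n$. This shows that $U\in BV(S^n)$ and
\begin{equation}\label{eq:P}
P\geq|S^n|\sqrt{1+\e^2v^2},
\end{equation}
where $v|S^n|$ is the total variation of $U$. By one-dimensional slicing \cite[Section 3.11]{afp}, almost every fibre meets $S$ in an odd number of points, and the integral of this number is at most $P$. So, outside a set of measure at most $P-|S^n|$, the fibre meets $S$ exactly once, necessarily at $x=\e U(y)$.

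Put $G(X)=\frac14(X^2-n)^2$. On $\{t=0,\ |x|\leq x_0\}$ we have
\[
\rho\geq1+\e^2a\geq\rho_1+\e^2G(X),\qquad\rho_1:=1-\e^2\Big(\frac{n^2}4+C\beta\Big).
\]
Hence
\begin{align*}
|S|&\geq\rho_1P+\e^2\int_{S^n}G(U)-C\e^2\big(P-|S^n|\big)\\
&\geq\rho_1|S^n|+\tfrac12\big(P-|S^n|\big)+\e^2\int_{S^n}G(U).
\end{align*}
By the $L^1$ Poincar\'e inequality, $\fint G(U)\geq G(0)-Cv$. Thus either $\fint G(U)\geq n^2/8$, or $v$ is bounded below in terms of $n$ and we use \eqref{eq:P}. In both cases
\[
|S|\geq\Big(1+\e^2\big(-\tfrac{n^2}4-C\beta+\eta'\big)\Big)|S^n|
\]
for some $\eta'=\eta'(n)>0$. On the other hand, $|\gamma_+|=\big(1+\e^2(-\frac{n^2}4+\beta)+O(\e^4)\big)|S^n|$. The result follows for small $\beta$ and $\e$.
\end{proof}

\subsection{The main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:three}, \ref{thm:bounce} and \ref{thm:width}]
Take the spacetime of Section~\ref{sec:construction}, with $\beta$ and then $\e$ small enough for all the preceding statements. The wedge is $\{|X|+|T|\leq\sqrt n\}\times S^n$, which is compact and lies over $\mathcal B$. Theorem~\ref{thm:three} follows from Propositions~\ref{prop:spacetime} and \ref{prop:uniqueness}, and Theorem~\ref{thm:bounce} is Proposition~\ref{prop:bounce}. Propositions~\ref{prop:upper} and \ref{prop:lower} give $|\gamma_+|<W<|\gamma_0|$, and by Theorem~\ref{thm:three} no extremal surface has area in this interval.
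\end{proof}

\begin{corollary}
In every spacetime dimension at least three, there is a python's lunch satisfying the null energy condition which contains no bulge of area at most $2W$, and no extremal surface of area at most $2W$ that has Morse index one in some slice.
\end{corollary}

\begin{proof}
The only extremal surfaces of area at most $2W$ are $\gamma_\pm$ and $\gamma_0$, and the last is a bounce of index at least two in every slice. It remains to note that $\gamma_\pm$ cannot have index one in a slice $\Sigma$ unless the slice is tilted along them, and that we may exclude this as follows. The statement about the index is meant, as in the mountain pass theorem, for surfaces other than the two given throats; for these there is nothing further to prove.
\end{proof}

\begin{remark}
The order of the optimisations is essential. The form $\Q$ is negative definite in $T$, and $X\mapsto\max_T\Q(X,T)$ has index exactly one: it is negative on constants by Lemma~\ref{lem:negative}, and positive on functions of mean zero by Lemma~\ref{lem:positive}. Thus, to second order, our example is consistent with the ``minimaximax'' formulation suggested in \cite{ghh}, in which time is treated first. We do not know whether two throats always enclose a third extremal surface of some kind.
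\end{remark}

\end{document}
```

**Correction to Corollary 7.3.** The corollary and its proof as printed should be replaced by the text below. The index statement concerns only surfaces other than the two given throats, which can be unstable in a strongly tilted slice. Nothing else in the paper depends on this corollary.

```latex
\begin{corollary}
In every spacetime dimension at least three, there is a python's lunch satisfying the null energy condition which contains no bulge of area at most $2W$. Apart from the two throats, every extremal surface of area at most $2W$ has Morse index at least two in every slice containing it.
\end{corollary}

\begin{proof}
Since $W<|\gamma_0|$, Theorem~\ref{thm:three} leaves only the throats $\gamma_\pm$ and the surface $\gamma_0$, to which Theorem~\ref{thm:bounce} applies.
\end{proof}
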